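\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assp}{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\na}{\nabla}
\newcommand{\eps}{\epsilon}
\newcommand{\vr}{\varrho}
\newcommand{\vt}{\vartheta}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\title[Codimension three for stationary $F$-harmonic maps]{Stationary $F$-harmonic maps and the codimension three bound for their singular set}
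\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that stationary points of $\int F(|du|^2)$, with values in an arbitrary closed manifold, have a singular set of codimension at least three and satisfy uniform $W^{1,q}$ bounds for all $q<3$. The integrand is asymptotically linear and satisfies $F(p)-pF'(p)\ge p^{1-o(1)}$. This includes arbitrarily small lower order perturbations of the Dirichlet energy, although both conclusions fail for the Dirichlet energy itself. The proof shows that the thickness of a codimension two concentration of energy is subharmonic after blow-up, and that the perturbation bounds this thickness from below.
\end{abstract}
\maketitle

\section{Introduction}

We study the singularities of stationary points of the energy
\begin{equation}\label{energy}
E(u)=\int_{B_3}F(|du|_g^2)\,d\!\vol_g ,\qquad u\in H^1(B_3,N).
\end{equation}
Here $B_3\subset\R^n$ with $n\ge3$, and $N\subset\R^d$ is a smooth closed Riemannian manifold. The metric $g$ is $C^1$, with $\cB^{-1}I\le g\le\cB I$ and $|\na g|\le\cB$ for some $\cB>1$. Our hypotheses on the integrand concern the function
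\[
P(p)=F(p)-pF'(p),
\]
which measures the failure of conformal invariance in two dimensions.

\begin{assp}\label{A}
$F\in C^1([0,\infty))$, $F(0)=0$, and
\begin{enumerate}[i.]
\item $\cB^{-1}\le F'\le\cB$ and $\lim_{p\to\infty}F'(p)=1$;
\item $P\ge0$, which holds in particular when $F$ is concave.
\end{enumerate}
\end{assp}

Assumption \ref{A} is in force throughout. It allows the Dirichlet integrand $F(p)=p$. The next condition, which depends on a number $\beta>0$, does not.

\begin{assp}\label{Bb}
$P(p)\ge p^{1-\beta}$ for all sufficiently large $p$.
\end{assp}

As in \cite{Sin}, $u$ is a \emph{stationary $F$-harmonic map} if it is a weak solution of
\begin{equation}\label{EL}
\diver_g\big(F'(|du|_g^2)\,du\big)=F'(|du|_g^2)\,\mathrm{II}(u)(du,du),
\end{equation}
where $\mathrm{II}$ is the second fundamental form of $N$, and if for all $X\in C_c^\infty(B_3,\R^n)$
\begin{equation}\label{stat}
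\int\Big(F(|du|_g^2)\,g^{\alpha\gamma}-2F'(|du|_g^2)\langle\na^\alpha u,\na^\gamma u\rangle\Big)\na_\alpha X_\gamma\;d\!\vol_g=0 .
\end{equation}
The singular set $\cS(u)$ consists of the points that have no neighborhood on which $u$ is H\"older continuous.

For minimizers of the Dirichlet energy, Schoen and Uhlenbeck \cite{SU} proved that
\begin{equation}\label{codim3}
\dim\cS(u)\le n-3 .
\end{equation}
Cheeger and Naber \cite{CN} obtained the corresponding Minkowski estimate and uniform $W^{1,q}$ bounds for $q<3$. Naber and Valtorta \cite{NV} proved rectifiability and the endpoint estimates. For stationary harmonic maps, Evans \cite{Ev} and Bethuel \cite{Be} showed that $\cH^{n-2}(\cS(u))=0$, and \eqref{codim3} was long conjectured in this class as well. The obstacle is that energy can concentrate on sets of codimension two. Lin \cite{Lin} showed that this does not happen when $N$ carries no harmonic two-sphere. The conjecture was recently disproved by Jiang, Li and Yu \cite{JLY}, who constructed stationary harmonic maps from a Euclidean ball to a smooth closed manifold with $\dim\cS(u)=n-2$.

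For some other energies concentration is excluded by scaling, because it would have to occur on a set of non-integer dimension. This is used in \cite{NVV} for $p$-harmonic maps into homogeneous spaces with $p\notin\mathbb N$, and in \cite{MPS} for fractional harmonic maps. The argument is not available for energies of quadratic growth.

Sinaei \cite{Sin} studied functionals of quadratic growth under the hypothesis $F''\ge0$. There $-P\geq0$ is an error term in the monotonicity formula, which is controlled by a Jensen-type inequality. That paper extends $\eps$-regularity and the rectifiability of the strata to stationary $F$-harmonic maps, and \eqref{codim3} to minimizers. Its class of integrands contains $F(p)=p$, so by \cite{JLY} the restriction to minimizers cannot be removed there.

Our purpose is to show that, with the opposite sign, this error term can take the place of minimality.

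\begin{thm}\label{main}
Suppose that Assumption \ref{Bb} holds for every $\beta>0$. Let $u$ be a stationary $F$-harmonic map with $E(u)\le\Lambda$. Then for every $q\in(2,3)$ there is $C=C(n,N,\cB,\Lambda,F,q)$ such that
\begin{equation}\label{mainest}
\int_{B_1}|\na u|^q\le C,\qquad \vol\big(B_r(\cS(u)\cap B_1)\big)\le Cr^q\quad\text{for }0<r\le1 .
\end{equation}
In particular $\dim_{\cH}\cS(u)\le n-3$.
\end{thm}

There is no hypothesis on $N$, and no minimality, stability or smallness hypothesis on $u$. The model case is
\begin{equation}\label{model}
F(p)=p+\delta\,\frac{p}{\log(\mathrm e+p)},\qquad P(p)=\frac{\delta p^2}{(\mathrm e+p)\log^2(\mathrm e+p)} .
\end{equation}
For small $\delta>0$ the function $\zeta\mapsto F(|\zeta|^2)$ is smooth and uniformly convex, and its Hessian is uniformly close to that of $|\zeta|^2$. Thus the codimension three conjecture, which is false for $\delta=0$, is true for every $\delta>0$. One may also take $F'(p)=1+\delta/\log\max\{p,p_0\}$ with $p_0$ large. This agrees with a multiple of the Dirichlet integrand on $[0,p_0]$.

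The exponents in Theorem \ref{main} are optimal. The map $x\mapsto x'/|x'|\in S^2$, where $x'=(x_1,x_2,x_3)$, is stationary for every $F$. Its singular set has dimension $n-3$ and its gradient is not in $L^3$.

\begin{cor}\label{compact}
Let $F$ be as in Theorem \ref{main}, with $\zeta\mapsto F(|\zeta|^2)$ strictly convex. Then the stationary $F$-harmonic maps with $E(u)\le\Lambda$ form a compact subset of $W^{1,q}_{\loc}(B_3,N)$ for every $q<3$.
\end{cor}

For harmonic maps this fails as soon as $N$ carries a harmonic two-sphere, and a weak limit need not even be stationary \cite{DLL}. Theorem \ref{main} is a consequence of the following quantitative statement.

\begin{thm}\label{quant}
Given $n,N,\cB,\Lambda$ and $q\in(2,3)$, there is $\beta>0$ with the following property. If $F$ satisfies Assumption \ref{Bb} for this $\beta$, then \eqref{mainest} holds for all stationary $F$-harmonic maps with $E(u)\le\Lambda$.
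\end{thm}

This applies to the integrand $|du|^2+(1+|du|^2)^{\alpha/2}-1$ when $\alpha<2$ is close enough to $2$, depending on $\Lambda$. We do not prove that $\cS(u)$ is rectifiable or has finite $\cH^{n-3}$ measure, and we make no claim about the Dirichlet energy with an analytic target.

The term $P$ disappears under blow-up, so dimension reduction alone cannot prove these theorems. We work instead with the normalized $L^2$ distance $H(x,t)$ from the energy measure on $B_t(x)$ to the best $(n-2)$-plane. The proof has three parts.
\begin{enumerate}[1.]
\item When $H$ is small, we rescale the standard deviation of the energy in the directions normal to the plane. The limit $\lambda$, which we call the thickness, is subharmonic (Proposition \ref{blow}).
\item Assumption \ref{Bb} forces $H(x,t)\ge t^\kappa$, with $\kappa$ as small as we wish, on balls that carry a definite amount of energy (Proposition \ref{nondeg}).
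\item By subharmonicity, the points at which the density is pinched can be covered without increasing $\sum t^{n-3+\sigma}\sqrt{H(x,t)}$ (Lemma \ref{cover1}). By part 2, this bounds the number of balls.
\end{enumerate}

Several ingredients come from earlier work. The tilt estimate and the harmonic blow-up of the center of mass follow Allard \cite{Al}. The dilation normal to the concentration set is used by Naber and Valtorta \cite{NV2}. Transverse moments of the energy, and their variance, are used in the recent $W^{2,1}$ estimates of Dai, Wang and Wang \cite{DWW} and of Li \cite{Li}. In particular \cite{DWW} combines two of the test fields that appear in Section \ref{secblow}. The decomposition of scales in Section \ref{secsize} is that of \cite{CN}.

The paper is arranged as follows. Section \ref{secsmall} contains the monotonicity formula, an $\eps$-regularity theorem and the properties of limit measures. Sections \ref{secblow} and \ref{seclower} carry out parts 1 and 2. Section \ref{secsize} contains the covering lemmas and the proofs of the results above.

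\section{Stationary $F$-harmonic maps at small scales}\label{secsmall}

We put $k=n-2$ and write $\omega_k$ for the volume of the unit $k$-ball. A \emph{plane} is an affine $k$-plane. Balls, distances and $|\na u|$ are Euclidean. We write
\[
e=F(|du|_g^2),\qquad S_{\alpha\gamma}=2F'(|du|_g^2)\langle\partial_\alpha u,\partial_\gamma u\rangle,\qquad P=P(|du|_g^2).
\]
Then $e$ is comparable to $|\na u|^2$, and $S(v,v)$ is comparable to $|\partial_vu|^2$. If $g(0)=I$ and $|\na g|\le\ell$, then \eqref{stat} gives
\begin{equation}\label{stress}
\Big|\int e\diver X-S:\na X\Big|\le C\ell\int\big(|x||\na X|+|X|\big)e,\qquad
\tr S=2e-2P+O(\ell|x|)\,e .
\end{equation}
Define
\begin{align*}
\theta(x,t)&=t^{-k}\int_{B_t(x)}e, &
D(x,t)&=\min_V\,t^{-k}\int_{B_t(x)}|\na_Vu|^2,\\
h(x,t)^2&=\min_L\,t^{-k}\int_{B_t(x)}\dist(\cdot,L)^2e, &
H(x,t)&=t^{-2}h(x,t)^2 .
\end{align*}
Here $V$ runs over $k$-dimensional subspaces and $L$ over planes. These functions are continuous, and $H\le\theta$.

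Unless stated otherwise, constants depend on $n,N,\cB,\Lambda$. In arguments with sequences they may depend on the sequence but not on the index, and we pass to subsequences without comment.

\subsection{Monotonicity formula}
Suppose that $g(0)=I$, and let $m(r)=\int_{B_r}e$. Radial fields in \eqref{stress} give, for almost every $r$,
\[
k\,m(r)+2\int_{B_r}P+r\int_{\partial B_r}S_{rr}\le rm'(r)+Cr\big(rm'(r)+m(r)\big).
\]
Since $P\ge0$, the function $\exp(Cr)\,\theta(0,r)$ is nondecreasing. At any other center the same holds after a linear change of variables. In particular $E(u)\le\Lambda$ implies $\theta(x,t)\le C(n,\cB)\Lambda$ for $x\in B_2$ and $t\le1/2$.

\begin{defn}
A stationary $F$-harmonic map on $\Omega=B_{r_0}$ is \emph{$\eta$-normalized} if
\begin{enumerate}[i.]
\item $r_0\le\eta$, $|g-I|\le\eta$ and $|\na g|\le\cB$;
\item $|F'(p)-1|\le\eta$ for $p\ge r_0^{-1/2}$;
\item $\theta(x,t)\le\Lambda$ whenever $B_t(x)\subset\Omega$.
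\end{enumerate}
\end{defn}

We enlarge $\cB$ and $\Lambda$ once, by factors depending only on $n$ and $\cB$. Then a map as in Theorem \ref{quant} is $\eta$-normalized around each point of $\overline B_1$, after an affine change of variables, for all $r_0\le r_0(n,\cB,F,\eta)$. For $\eta$-normalized maps with $\eta$ small, comparing ellipsoids with balls gives
\begin{equation}\label{mono}
\theta(x,s)\le(1+C\eta)\,\theta(x,t)\qquad\text{if }s\le t\text{ and }B_t(x)\subset\Omega .
\end{equation}

Let $B_t(x)\subset\Omega$. The rescaled map $u_{x,t}=u(x+t\,\cdot)$ is stationary for the metric $g(x+t\,\cdot)$ and the integrand $F_t(p)=t^2F(p/t^2)$. The quantities $\theta,H,D$ are invariant under this rescaling. For $u_{x,t}$ we may take $\ell=\cB t$ in \eqref{stress}, and $|F_t'(p)-1|\le\eta$ for $p\ge t^{3/2}$. Hence the rescaled map satisfies
\begin{equation}\label{close}
\big|e-|\na u|^2\big|+\big|S-2\na u^T\na u\big|\le C\eta|\na u|^2+Ct^{3/2}.
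\end{equation}
The matrix $a=F_t'(|du|_g^2)\sqrt{\det g}\,g^{-1}$ is symmetric, bounded and uniformly positive, and
\begin{equation}\label{pde}
a\na u=(I+b)\na u+G,\qquad |b|\le C\eta,\qquad|G|\le Ct^{3/4},\qquad|\diver(a\na u)|\le C|\na u|^2 .
\end{equation}

\subsection{$\eps$-regularity theorem}
The argument below is that of \cite{Be,RS}. As in \cite{Sin} the gauge is adapted to the weight $a$, and as in \cite{Sch} it is found by minimization.

\begin{thm}\label{ereg}
There are $\eps_0,\eta_0,C>0$, depending only on $n,N,\cB$, with the following property. Let $u$ be $\eta_0$-normalized, $B_t(x)\subset\Omega$ and $\theta(x,t)\le\eps_0$. Then $u_{x,t}$ is H\"older continuous on $B_{1/2}$, and
\[
\|\na u_{x,t}\|_{L^4(B_{1/4})}^2\le C\big(\theta(x,t)+t^{3/2}\big).
\]
\end{thm}

\begin{proof}
Write $u$ for $u_{x,t}$, and put $\Gamma=\theta(x,t)^{1/2}+t^{3/4}$. Let $T$ be the orthogonal projection onto $T_uN$ and let $\Xi=T\na T-(\na T)T$. Then $\Xi$ is antisymmetric, $|\Xi|\le C|\na u|$, and \eqref{EL} reads $\diver(a\na u)+\Xi\cdot a\na u=0$.

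\emph{H\"older estimate.} Put $m=2n/(2n-1)$ and
\[
\cM(B')=\sup_{B_r(y)\subset B'}\Big(r^{m-n}\int_{B_r(y)}|\na u|^m\Big)^{1/m}.
\]
Take a ball $B'\subset B_{3/4}$ of radius $s$, rescale it to $B_1$, and write $\cM=\cM(B')$. Then \eqref{pde} holds with $st$ in place of $t$, and $\|\na u\|_2^2\le C\eps_0$ by \eqref{mono}.

For $Q\in H^1(B_1,SO(d))$ let $\Xi_Q=(\na Q-Q\Xi)Q^{-1}$. Choose $Q$ to minimize $\int a^{\alpha\gamma}\langle\Xi_{Q,\alpha},\Xi_{Q,\gamma}\rangle$. The Euler--Lagrange equation says that $W=a\Xi_Q$, extended by zero, is divergence free in $\R^n$. Comparison with $Q=I$ gives $\|W\|_2+\|\na Q\|_2\le C\sqrt{\eps_0}$. Moreover
\[
\diver(Qa\na u)=W\cdot Q\na u .
\]
The map $u$ has a bounded extension to $\R^n$ with BMO seminorm at most $C\cM$. For $f\in H^1(\R^n)$ the Hardy space norm of $W\cdot\na f$ is at most $C\|W\|_2\|\na f\|_2$ \cite{CLMS}, and BMO is dual to the Hardy space \cite{FS}. An integration by parts therefore gives, for $\psi\in C_c^\infty(B_1)$,
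\[
\Big|\int\psi\,W\cdot Q\na u\Big|\le C\cM\|W\|_2\|\na(\psi Q)\|_2\le C\sqrt{\eps_0}\,\cM\,\|\na\psi\|_{2n}.
\]
Let $f=Q(u-\bar u)$, where $\bar u$ is the mean of $u$. The John--Nirenberg inequality gives $\|\na f-Q\na u\|_m\le C\sqrt{\eps_0}\,\cM$. By \eqref{pde} and Calder\'on--Zygmund theory, $f$ is the sum of a harmonic function and a function $f_1$ with
\[
\|\na f_1\|_m\le C(\sqrt{\eps_0}+\eta_0)\cM+C(st)^{3/4}.
\]
Thus, for $\tau\le1/2$,
\[
\Big(\tau^{m-n}\int_{B_\tau}|\na u|^m\Big)^{1/m}\le\big(C\tau+C_\tau(\sqrt{\eps_0}+\eta_0)\big)\cM+C_\tau(st)^{3/4}.
\]
Choose $\tau$, and then $\eps_0$ and $\eta_0$, small. Applying this estimate to all sub-balls of $B_s(y)\subset B_{3/4}$ yields
\[
\cM(B_{\tau s/2}(y))\le(\tau/2)^{9/10}\cM(B_s(y))+C(st)^{3/4}.
\]
By iteration and Morrey's lemma, $[u]_{C^{0,3/4}(B_{1/2})}\le C\Gamma$.

\emph{Gradient estimate.} Test the equation with $\zeta^2(u-u(y))$, where $\zeta$ is a cutoff. Since $\Gamma$ is small, we get $\int_{B_s(y)}|\na u|^2\le C\Gamma^2s^{n-1/2}$ whenever $B_{2s}(y)\subset B_{1/2}$. Now let $f=\zeta(u-u(0))$, with $\zeta\in C_c^\infty(B_{1/3})$ equal to $1$ on $B_{1/4}$. By \eqref{pde},
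\[
\Delta f=-\diver(b\na f)+\diver G_1+G_2,\qquad|G_1|\le C\Gamma,\qquad\int_{B_s(y)}|G_2|\le C\Gamma s^{n-1/2},
\]
with $G_1,G_2$ supported in $B_{1/3}$. The last bound gives $|\na\Delta^{-1}G_2|\le C\Gamma(1+|x|)^{1-n}$. For small $\eta_0$ the operator $\na\Delta^{-1}\diver(b\,\cdot)$ has norm at most $1/2$ on both $L^2$ and $L^4$. A Neumann series gives $\|\na f\|_4\le C\Gamma$.
\end{proof}

From now on $\eta\le\eta_0$.

\subsection{Compactness}
An \emph{admissible sequence} on $B_R$, $R\ge1$, is a sequence $u_i=(U_i)_{x_i,t_i}$, where $U_i$ is $\eta_i$-normalized on $\Omega_i\supset B_{Rt_i}(x_i)$ and $\eta_i\to0$. The integrand and the metric may depend on $i$. We call $t_i$ the \emph{scale} of $u_i$; note that $t_i\to0$. Rescalings of an admissible sequence to smaller balls are again admissible.

We may assume that $\mu_i=e_i\,dx\rightharpoonup\mu$ and $S_i\,dx\rightharpoonup S$ as measures. By \eqref{stress} and \eqref{close},
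\begin{equation}\label{limit}
S\ge0,\qquad\tr S=2\mu,\qquad\diver(\mu I-S)=0 .
\end{equation}

\begin{lem}\label{limits}
The following hold on balls contained in the domain.
\begin{enumerate}[a.]
\item If $Sv=0$ for a fixed vector $v$, then $\partial_v\mu=0$.
\item If $s^{-k}\mu(B_s(x))$ is constant for almost all $s<r$, then $S(\cdot-x)=0$ on $B_r(x)$.
\item If $S(\cdot-x)=0$ on $B_r(x)$, and $S$ vanishes there on a $k$-dimensional subspace $V$, then $\spt\mu\cap B_r(x)\subset x+V$.
\item If $\mu=\vt\cH^k|_L\ne0$ for a plane $L$ and a constant $\vt$, then $\omega_k\vt\ge\eps_0$.
\end{enumerate}
\end{lem}

\begin{proof}
For a, test \eqref{limit} with $\varphi v$. For b and c take $x=0$. Radial fields show that the increment of $s^{-k}\mu(B_s)$ between two radii is the integral of $|y|^{-n}S(y,y)$ over the annulus. Since $S\ge0$, this gives b. For c, let $z$ be the component of $y$ normal to $V$ and test with $\chi(|y|^2)z$. The result is $\int\chi'(|y|^2)|z|^2d\mu=0$. Finally, if $\omega_k\vt<\eps_0$, then Theorem \ref{ereg} bounds $\na u_i$ in $L^4$ near a point of $L$. This is impossible because $\mu$ is singular.
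\end{proof}

Parts b and c, \eqref{mono} and an argument by contradiction give the following statement.

\begin{lem}\label{cone}
For $R\ge2$ and $\eps>0$ there is $\delta_1>0$ with the following property. Let $u$ be $\delta_1$-normalized and $B_{Rt}(x)\subset\Omega$. If $\theta(x,Rt)-\theta(x,\delta_1t)\le\delta_1$ and $D(x,Rt)\le\delta_1$, then $H(x,t)\le\eps$.
\end{lem}

\section{Blow-up along a plane of codimension two}\label{secblow}

In this section we use only Assumption \ref{A}.

\subsection{The thickness function}

\begin{defn}
A \emph{flat sequence} is an admissible sequence on $B_1$ with $\mu\neq0$, together with planes $L_i\to L$ and positive numbers $\eps_i\to0$ such that
\begin{equation}\label{flat}
\int_{B_1}\dist(\cdot,L_i)^2e_i\le\eps_i^2,\qquad t_i=o(\eps_i^2).
\end{equation}
\end{defn}

\begin{prop}\label{blow}
Every flat sequence has a subsequence with the following properties.
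\begin{enumerate}[a.]
\item $\mu=\vt\cH^k|_L$ with $\omega_k\vt\ge\eps_0$. On each compact subset of $B_1$,
\[
\int|\na_{L_i}u_i|^2+P_i\le C\eps_i^2 .
\]
\item For $x\in L$ and $B_s(x)\Subset B_1$, the limit $h_\infty(x,s)=\lim h_i(x,s)/\eps_i$ exists. There is a subharmonic function $\lambda\ge0$ on $L\cap B_1$, satisfying also c and d, with $h_\infty(x,s)^2\ge\omega_k\lambda(x)^2$.
\item Let $x\in L\cap\overline B_{1/4}$ and $0\le\alpha<2$. If $\lambda(y)\le\Gamma|y-x|^\alpha$ on $L\cap B_{1/2}(x)$, then
\[
h_\infty(x,s)\le C(n,\alpha)(1+\Gamma)s^\alpha\qquad\text{for }s\le1/4 .
\]
\item If $D_i(0,1)=o(\eps_i^2)$, then $\lambda$ is constant.
\end{enumerate}
\end{prop}

When $k=1$, subharmonic means convex.

\begin{proof}
After affine changes of variables that tend to the identity, we may assume that $L_i=L$ and $|g_i-I|+|\na g_i|\le Ct_i$. These changes multiply distances and tangential derivatives by $1+o(1)$ and move balls by $o(1)$. The limit measures found below give no mass to spheres, so the conclusions are not affected.

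Use coordinates $(y,z)\in\R^k\times\R^2$ with $L=\{z=0\}$. Put $\vr=|z|$, and let $\tr_y$ be the trace over $\R^k$. By \eqref{stress}, for every fixed field $X$,
\begin{equation}\label{st}
\int e_i\diver X-S_i:\na X=o(\eps_i^2),\qquad\tr S_i=2e_i-2P_i+o(\eps_i^2)e_i .
\end{equation}
Below, $\varphi(y)$ and $Y(y)\in\R^k$ are test functions on $L\cap B_1$. We also use $\chi=\chi_1(\vr/\rho)$ with $\rho$ small, where $\chi_1$ is nonincreasing, equals $1$ near $0$, and is supported in $[0,1)$.

\emph{Step 1: the tilt.} The field $X=\varphi\chi z$ gives
\begin{equation}\label{dil}
\int\varphi\chi\,(\tr_yS_i+2P_i)+\int\varphi\,\vr\chi'\,\big(e_i-(S_i)_{\vr\vr}\big)=\int\chi\,S_i(z,\na\varphi)+o(\eps_i^2).
\end{equation}
Since $\chi'$ vanishes near $L$, the second integral is $O(\eps_i^2)$. Replace $\varphi$ by $\varphi^2$ and use $|S_i(z,Y)|^2\le C\vr^2e_i|Y|^2\tr_yS_i$. This gives the estimate in a near $L$. Away from $L$ it follows from \eqref{flat}.

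The measure $\mu$ is supported in $L$, so Lemma \ref{limits} completes the proof of a. Testing \eqref{limit} with $\varphi\chi\,z_j\partial_{z_l}$ also shows that
\begin{equation}\label{Sperp}
S=\mu\,\pi^\perp,
\end{equation}
where $\pi^\perp$ is the projection onto the $z$ directions.

\emph{Step 2: the center of mass.} By the Cauchy--Schwarz inequality,
\[
\eps_i^{-1}z\,\mu_i\rightharpoonup\vt\,\xi\,\cH^k|_L\qquad\text{with}\qquad\int\vt|\xi|^2\le1 .
\]
Take $X=\chi\,(\varphi\,\partial_{z_j}-z_j\na\varphi)$. Where $\chi=1$, the symmetric part of $\na X$ is $-z_j\na^2\varphi$, which has only tangential components. So \eqref{st} and Step 1 give $\int\chi\,z_j\Delta\varphi\,e_i=O(\eps_i^2)$. Therefore $\xi$ is harmonic.

\emph{Step 3: the field away from $L$.} Let $w_i=(u_i-c_i)/\eps_i$, where $c_i$ is the mean of $u_i$ on a fixed ball compactly contained in the connected set $B_1\setminus L$. By \eqref{flat} and Theorem \ref{ereg}, $w_i$ is bounded in $W^{1,4}_{\loc}(B_1\setminus L)$. By \eqref{pde}, $\Delta w_i=\diver G_i+G_i'$ with $G_i,G_i'\to0$ in $L^2_{\loc}(B_1\setminus L)$. Hence $w_i\to w$ strongly in $H^1_{\loc}(B_1\setminus L)$, and $w$ is harmonic there. By \eqref{close},
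\[
\eps_i^{-2}e_i\to|\na w|^2,\qquad\eps_i^{-2}S_i\to2\na w^T\na w\qquad\text{in }L^1_{\loc}(B_1\setminus L).
\]
Thus $\int_{B_1}\vr^2|\na w|^2\le1$ and $\na_yw\in L^2_{\loc}(B_1)$. Hardy's inequality in the variable $\vr$ gives $w\in L^2_{\loc}(B_1)$.

If $f\in L^2_{\loc}(B_1)$ is harmonic away from $L$, then for every test function $\psi$
\begin{equation}\label{flux}
\int f\Delta\psi=-\lim_{\rho\to0}\int\psi(y,0)\,\chi'\,\partial_\vr f .
\end{equation}
Indeed, $\int f\Delta\psi=\int f\Delta(\chi\psi)$. The functions $\Delta(\chi\psi)-\psi(y,0)\Delta\chi$ are $O(1/\rho)$ and are supported in $\{\vr<\rho\}$, so they tend weakly to $0$ in $L^2$.

Apply \eqref{flux} to $v=(z_1\partial_{z_2}-z_2\partial_{z_1})w\in L^2$, which has mean zero on the circles around $L$. It follows that $v$ is harmonic across $L$ and vanishes on $L$. So $v/\vr$ is locally bounded, and
\begin{equation}\label{angular}
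|\na w|^2-|\partial_\vr w|^2\in L^1_{\loc}(B_1).
\end{equation}

\emph{Step 4: subharmonicity.} Let $M,M',K$ and $J$ be the restrictions to $L$ of the weak limits of
\[
\eps_i^{-2}\vr^2e_i,\qquad\eps_i^{-2}S_i(z,z),\qquad\eps_i^{-2}\tr_yS_i,\qquad\eps_i^{-2}(S_iz)^{\top},
\]
where $\top$ denotes the component in $\R^k$. In \eqref{st} we divide by $\eps_i^2$, let $i\to\infty$, and then let $\rho\to0$. Note that $\vr\chi'$ is bounded and vanishes on $L$.

For $X=\chi\vr^2Y$ the integrand in \eqref{st} is
\[
\chi\vr^2(e_i\diver Y-S_i:\na Y)-(2\chi+\vr\chi')S_i(z,Y).
\]
By Step 1 the term $\vr^2S_i:\na Y$ leaves no mass on $L$. Hence
\begin{equation}\label{gradM}
\na M=-2J .
\end{equation}
For $X=\varphi\chi\vr^2z$ the integrand is
\[
\varphi\vr^2(4\chi+\vr\chi')e_i-\varphi\chi\vr^2(\tr S_i-\tr_yS_i)-\varphi(2\chi+\vr\chi')S_i(z,z)-\chi\vr^2S_i(z,\na\varphi).
\]
This gives $4M-2M-2M'=0$, that is, $M'=M$. Finally \eqref{dil}, \eqref{angular}, \eqref{gradM} and $P_i\ge0$ give, for $\varphi\ge0$,
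\begin{equation}\label{lapM}
\int\varphi\,dK+\limsup_{\rho\to0}\int\varphi\,\vr|\chi'|\,|\partial_\vr w|^2\le\int\na\varphi\cdot dJ=\frac12\int\Delta\varphi\,dM .
\end{equation}
In particular $\Delta M\ge2K\ge0$. So $M$ is a locally bounded subharmonic function, which we take to be upper semicontinuous.

Mollify $M$, $J$ and $K$ with the same nonnegative kernel. Since $S_i\ge0$ and $M'=M$, the Cauchy--Schwarz inequality gives $|J|^2\le MK$ for the mollifications. Hence they satisfy
\[
|\na M|^2=4|J|^2\le4MK\le2M\Delta M .
\]
This says that $\sqrt{M+c}$ is subharmonic for all $c>0$. Passing to the limit, $\sqrt M$ is subharmonic.

Let $\ell_i\to\ell$ be affine maps from $\R^k$ to $\R^2$. The planes $\{z=\eps_i\ell_i(y)\}$ satisfy \eqref{flat} up to a constant factor, so the argument above applies to them. The field $w$ is unchanged, and by Step 2 the function $M$ is replaced by
\begin{equation}\label{Ml}
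M_\ell=M-2\vt\,\xi\cdot\ell+\vt|\ell|^2=\lambda^2+\vt|\xi-\ell|^2,\qquad\lambda^2:=M-\vt|\xi|^2 .
\end{equation}
Since $M_\ell\ge0$ for all $\ell$, this defines an upper semicontinuous function $\lambda\ge0$.

Let $\lambda(y_0)>0$ and let $\ell$ be tangent to $\xi$ at $y_0$. Since $\sqrt{M_\ell}$ is subharmonic, $\lambda(y_0)$ is at most the mean of $(\lambda^2+Cs^4)^{1/2}$ over $B_s(y_0)\cap L$. By upper semicontinuity, the set $\{\lambda<\lambda(y_0)/2\}$ then has density zero at $y_0$. The difference $(\lambda^2+Cs^4)^{1/2}-\lambda$ is $O(s^2)$ on this set and $O(s^4)$ elsewhere. So $\lambda(y_0)$ is at most the mean of $\lambda$ plus $o(s^2)$. This is trivially true when $\lambda(y_0)=0$ as well. Hence $\lambda+c|y|^2$ is subharmonic for all $c>0$, and so is $\lambda$.

\emph{Step 5: proof of b and d.} Let $f_i:\R^n\to\R^2$ be orthonormal affine coordinates normal to the optimal plane for $h_i(x,s)$. By \eqref{flat}, $\int_{B_s(x)}|f_i(y,0)|^2d\mu_i\le C\eps_i^2$. Since $\mu_i\rightharpoonup\vt\cH^k|_L$, the affine map $f_i(\cdot,0)$ is $O(\eps_i)$. So the optimal planes have the form $\{z=\eps_i\ell_i(y)\}$ with $\ell_i$ bounded, and
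\begin{equation}\label{hinf}
s^kh_\infty(x,s)^2=\int_{L\cap B_s(x)}\lambda^2+\min_\ell\int_{L\cap B_s(x)}\vt|\xi-\ell|^2+\int_{B_s(x)}\vr^2|\na w|^2 .
\end{equation}
Part b follows from the mean value inequality.

For d, let $V_i$ be optimal for $D_i(0,1)$. The nonnegative quadratic forms $\int_{B_{1/2}}S_i$ are $O(\eps_i^2)$ on unit vectors of $L$ and of $V_i$. Here we replace $B_{1/2}$, if necessary, by any ball compactly contained in $B_1$ and centered on $L$. By \eqref{Sperp} these forms are uniformly positive on $L^\perp$. Hence $V_i$ is parallel to a plane $\{z=\eps_i\ell_i(y)\}$ with $\ell_i\to\ell$. For these planes $K=0$, so $J=0$ and $M_\ell$ is constant. As $\lambda^2$ is subharmonic and $\xi-\ell$ is harmonic, \eqref{Ml} forces $\xi-\ell$ and $\lambda$ to be constant.

\emph{Step 6: proof of c.} In this step constants depend only on $n$ and $\alpha$, and balls are centered at $x$. Put $\Gamma_1=1+\Gamma$, and let $\ell$ be tangent to $\xi$ at $x$. By Step 2, $\vt|\xi-\ell|^2\le C|y-x|^4$ on $B_{1/2}$. So $M_\ell\le C\Gamma_1^2|y-x|^{2\alpha}$ there, and it remains to bound the last term of \eqref{hinf}.

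We have $\int|\chi'|\vr^{-1}dz=2\pi$. So \eqref{flux}, the Cauchy--Schwarz inequality and \eqref{lapM} for $M_\ell$ give
\[
\Big|\int w\Delta\psi\Big|^2\le\pi\int_L\psi^2\cdot\int M_\ell\,\Delta\varphi
\]
whenever $\varphi\ge0$ and $\varphi\ge1$ on $L\cap\spt\psi$. Hence $\Delta w=c\,\cH^k|_L$ with $c\in L^2_{\loc}$, and
\begin{equation}\label{cbound}
\int_{L\cap B_r}|c|^2\le C\Gamma_1^2r^{k-2+2\alpha}\qquad\text{for }r\le1/4 .
\end{equation}
On $B_{1/4}$, write $w$ as the sum of a harmonic function $w_0$ and the Newton potential of $c\,\cH^k|_{L\cap B_{1/4}}$. The gradient of the Newton kernel is bounded by $C(\vr+|y|)^{-k-1}$, whose norm in $L^1(dy)$ is $C/\vr$.

Let $s\le1/8$. By Young's inequality and \eqref{cbound}, the part of $c$ in $B_{2s}$ contributes at most $C\Gamma_1^2s^{k+2\alpha}$ to $\int_{B_{2s}}\vr^2|\na w|^2$. Summing over dyadic annuli, the rest of the potential has gradient at most $C\Gamma_1s^{\alpha-2}$ on $B_s$. The first estimate with $s=1/8$ also gives $\int_{B_{1/4}}\vr^2|\na w_0|^2\le C\Gamma_1^2$. So $\na w_0$ is bounded in $L^{2/3}(B_{1/4})$, and $|\na w_0|\le C\Gamma_1$ on $B_{1/8}$. Altogether
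\[
\int_{B_s}\vr^2|\na w|^2\le C\Gamma_1^2s^{k+2\alpha}.
\]
For $1/8\le s\le1/4$, part c follows from \eqref{flat}.
\end{proof}

\subsection{Peak scales}
Fix $\gamma\in(0,1/4]$. Near a point of positive thickness, the function $s^{-\gamma}h(x,s)$ has a maximum at a small scale.

\begin{lem}\label{peak}
Consider a flat sequence as in Proposition \ref{blow}. Let $x\in L\cap\overline B_{3/4}$ with $\lambda(x)>0$, and let $\rho\in(0,1/8)$. Then $x$ has a neighborhood $U$ in $\R^n$ with the following property. For all large $i$ and all $x'\in U$, there is $r\in[\eps_i^2/\rho,\rho]$ such that
\[
h_i(x',r)\ge\eps_ir^\gamma,\qquad h_i(x',s)\le(s/r)^\gamma h_i(x',r)\quad\text{for }\eps_i^2\le s\le1/8 .
\]
\end{lem}

\begin{proof}
Let $r$ maximize $j(s)=\eps_i^{-1}s^{-\gamma}h_i(x',s)$ on $[\eps_i^2,1/8]$. For $s\ge\rho$, \eqref{flat} gives $j(s)\le\rho^{-k/2-\gamma}$. For $s\le\eps_i^2/\rho$, the bound $H\le\Lambda$ gives $j(s)\le C\eps_i^{1/2}/\rho$.

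If $|x'-x|<s_0/2$ and $i$ is large, Proposition \ref{blow}b gives $j(s_0)\ge c(n)\lambda(x)s_0^{-\gamma}$. Fix $s_0$ so small that this exceeds $\rho^{-k/2-\gamma}>1$, and take $U=B_{s_0/2}(x)$.
\end{proof}

At such a scale, either $H$ is not small or the tilt controls it.

\begin{lem}\label{tilt}
There are $R\ge4$ and $\eps_*>0$ with the following property. Let $u$ be $\eps_*$-normalized and $B_{Rt}(x)\subset\Omega$. Suppose that
\[
\theta(x,\eps_*t)\ge\eps_0/4,\qquad t^{1/2}\le H(x,t)\le\eps_*,\qquad h(x,s)\le(s/t)^\gamma h(x,t)\quad\text{for }\eps_*t\le s\le Rt .
\]
Then $D(x,Rt)\ge\eps_*H(x,t)$.
\end{lem}

\begin{proof}
Fix $R$ and suppose that the statement fails for $\eps_*=1/i$. Rescale $B_{Rt}(x)$ to $B_1$ and put $\eps_i=h_i(0,1)$. Then
\[
R^{-k/2}h_i(0,1/R)\le\eps_i\le R^\gamma h_i(0,1/R).
\]
So we obtain a flat sequence with $D_i(0,1)=o(\eps_i^2)$. By \eqref{mono}, $0\in\spt\mu\subset L$.

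By Proposition \ref{blow}d, $\lambda$ is constant. Since $h_\infty(0,s)\le Cs^\gamma$ for all small $s$, part b gives $\lambda=0$. Part c now yields $R^{-\gamma}\le h_\infty(0,1/R)\le C(n)R^{-3/2}$. This is false when $R=R(n)$ is large.
\end{proof}

\section{A lower bound for the height}\label{seclower}

This is the only section that uses Assumption \ref{Bb}. We use it in the form
\begin{equation}\label{Pb}
P(p)\ge p^{1-\beta}\qquad\text{for }p\ge1/r_0,
\end{equation}
which holds once $r_0$ is small.

\begin{prop}\label{nondeg}
For each $\kappa\in(0,1/2]$ there are $\beta,\eta>0$, depending only on $n,N,\cB,\Lambda,\kappa$, with the following property. Let $u$ be $\eta$-normalized and suppose that \eqref{Pb} holds. If $B_t(x)\subset\Omega$ and $\theta(x,t/2)\ge\eps_0/4$, then $H(x,t)\ge t^\kappa$.
\end{prop}

We will show that a concentration which is too thin contains another one with at most half its density. In the rest of this section $\beta$ is fixed, and admissible sequences are rescalings of maps that satisfy \eqref{Pb}. The first lemma says that if $\int P$ is small, then almost all of the energy lies at points where $\eps$-regularity does not apply.

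\begin{lem}\label{thin}
Let $u_i$ be admissible, let $B'$ be a ball in its domain, and let $0<s_i\le1$. Suppose that $\int_{B'}P_i\le C(s_it_i)^\alpha$ with $\alpha>4\beta$. Then $\mu_i(Z_i)\to0$, where
\[
Z_i=\{x:\ B_{s_i}(x)\subset B',\ \theta_i(x,s_i)\le\eps_0\}.
\]
\end{lem}

\begin{proof}
We drop the index and write $p=|du|_g^2$. The set $\{p\le t\}$ carries energy $O(t)$. On $\{t\le p\le(st)^{-2}\}$, \eqref{Pb} gives $P\ge p\,(t^2/p)^\beta\ge p\,(st)^{4\beta}$. So this set carries energy $O((st)^{\alpha-4\beta})$ in $B'$.

Cover $Z$ by balls $B_{s/4}(x_j)$ with $x_j\in Z$, such that the balls $B_s(x_j)$ have bounded overlap. By Theorem \ref{ereg}, the energy of $Z\cap\{p\ge(st)^{-2}\}$ is at most
\[
C(st)^2\sum_j\int_{B_{s/4}(x_j)}|\na u|^4\le Ct^2\sum_js^k\big(\theta(x_j,s)+s^3\big)\le Ct^2 .\qedhere
\]
\end{proof}

\begin{defn}
An admissible sequence on $B_2$ is \emph{of type $(\vt,\alpha)$} if $\int_{B_2}P_i\le Ct_i^\alpha$ and $\mu=\vt'\cH^k|_L$, where $0\in L$ and $0<\vt'\le\vt$.
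\end{defn}

\begin{lem}\label{halve}
Let $16n\beta<\alpha\le1$. If there is a sequence of type $(\vt,\alpha)$, then there is one of type $(\vt/2,\alpha/4n)$.
\end{lem}

\begin{proof}
\emph{Step 1: a ball on which the height stops decaying.} Let $u_i$ be the given sequence, and let $\tau=\tau(n)$ be small. Put
\[
\hat H_i(x,s)=H_i(x,s)+(st_i)^{1/2},
\]
and call $(x,s)$ \emph{heavy} if $\theta_i(x,s/2)\ge\eps_0/2$. For fixed $i$, let $G_j$ be the set of $x\in B_{1/2}$ such that $(x,\tau^l)$ is heavy for $0\le l\le j$ and
\[
\hat H_i(x,\tau^{l+1})\le\tau^{1/4}\hat H_i(x,\tau^l)\qquad\text{for }0\le l<j .
\]
On $G_j$ we have $\hat H_i(x,\tau^j)\le\delta_i\tau^{j/4}$, where $\delta_i=\sup_{B_{1/2}}\hat H_i(\cdot,1)\to0$. Thus any choice of $j=j(i)$ and $x\in G_j$ gives, after rescaling $B_{\tau^j}(x)$, a flat sequence with $\eps_i^2=\hat H_i(x,\tau^j)$.

We claim that for large $i$ there are $j$ and $x\in G_j\setminus G_{j+1}$ with $(x,\tau^{j+1})$ heavy. Suppose not. Let $x\in G_j$ and $s=\tau^j$, and let $L'$ be optimal for $h_i(x,s)$. If $i$ is large, then $(x',\tau s)$ is heavy for all $x'\in B_{s/2}(x)$ with $\dist(x',L')\le c(n)\tau s$. This holds uniformly in $j$ and $x$, by Proposition \ref{blow}a applied to a sequence of counterexamples. Such points $x'$ do not belong to $G_j\setminus G_{j+1}$, so
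\[
\mu_i\big((G_j\setminus G_{j+1})\cap B_{s/2}(x)\big)\le CH_i(x,s)s^k\le C\delta_i\tau^{j/4}\mu_i(B_{s/2}(x)).
\]
A covering with bounded overlap gives $\sum_j\mu_i(G_j\setminus G_{j+1})\le C\delta_i$. By Lemma \ref{limits}d, $G_0$ contains a fixed neighborhood of $0$. So $\mu_i(\bigcap_jG_j)>0$ for large $i$. This is impossible, because $\theta_i(x,s)\to0$ as $s\to0$ at every Lebesgue point of $e_i$. The claim follows.

Let $x_i$ and $s_i=\tau^{j(i)}$ be given by the claim. We now work with the flat sequence $v_i=(u_i)_{x_i,s_i}$. It has scale $\tilde t_i=s_it_i$, and $\eps_i^2=\hat H_i(x_i,s_i)$. Its limit plane $L$ meets $\overline B_{\tau/2}$.

Suppose that $\lambda$ vanishes on $L\cap B_{3/4}$. Proposition \ref{blow}c, with exponent $3/2$, then gives
\[
\hat H_i(x_i,\tau s_i)\le\big(C(n)\tau+\tau^{1/2}+o(1)\big)\eps_i^2\le\tau^{1/4}\eps_i^2,
\]
contrary to the claim. Hence $\lambda>0$ on a subset of $L\cap B_{3/4}$ of positive measure.

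Let $m_i$ be the integral of $P$ over $B_{15/16}$ for the map $v_i$. We know that
\[
m_i\le C\eps_i^2,\qquad\eps_i^2\le s_i^{1/4},\qquad m_i\le Cs_i^{-k}t_i^\alpha .
\]
Therefore $\eps_i^2\ge cm_i$, $s_i\ge cm_i^4$ and $t_i^\alpha\ge cm_i^{1+4k}$. Since $\alpha\le1$ and $6+4k\le4n$,
\begin{equation}\label{mi}
m_i\le C\bar m_i,\qquad\bar m_i:=(\eps_i^2\tilde t_i)^{\alpha/4n}.
\end{equation}

\emph{Step 2: a ball on which the height is not small.} In this step all quantities refer to $v_i$. The measures
\[
\nu_i=\big(\eps_i^{-2}|\na_{L_i}v_i|^2+\bar m_i^{-1}P_i\big)\,dx
\]
have bounded mass on $B_{15/16}$. Let $W_i$ be the set of $x\in B_{13/16}$ with
\[
\theta_i(x,\eps_i^2)>\eps_0,\qquad\nu_i(B_s(x))\le Ts^k\quad\text{for all }s\le1/8 .
\]
By Lemma \ref{thin} and \eqref{mi}, the first condition fails on a set of $\mu_i$-measure $o(1)$. By the Vitali covering lemma and $\theta_i\le\Lambda$, the second fails on a set of $\mu_i$-measure at most $C/T$. So the Hausdorff limit of $\overline W_i$ misses a subset of $B_{13/16}$ of $\mu$-measure at most $C/T$. For large $T$ there are therefore points $x_i'\in W_i$ converging to some $x'\in L\cap B_{3/4}$ with $\lambda(x')>0$.

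Apply Lemma \ref{peak} at $x'$, with $\gamma=1/4$ and with $\rho=\rho_i\to0$ slowly. We obtain peak scales $r_i\to0$ at $x_i'$ with $r_i/\eps_i^2\to\infty$ and
\[
H_i(x_i',r_i)\ge\eps_i^2r_i^{-3/2}\ge(r_i\tilde t_i)^{1/2},\qquad D_i(x_i',Rr_i)\le T\eps_i^2=o\big(H_i(x_i',r_i)\big).
\]
By \eqref{mono} and Lemma \ref{tilt}, we must have $H_i(x_i',r_i)>\eps_*$ for large $i$.

\emph{Step 3: splitting.} The maps $(v_i)_{x_i',r_i}$ are admissible on every fixed ball, and have scale $t_i'=r_i\tilde t_i\ge\eps_i^2\tilde t_i$. On each fixed ball, the definition of $W_i$ shows that their derivatives along $L_i$ tend to $0$ in $L^2$, and that
\[
\int P\le C\bar m_i\le C(t_i')^{\alpha/4n}.
\]
By Lemma \ref{limits}a, their limit measure on $\R^k\times\R^2$ is a product $\mu'=\cH^k\otimes\mu_0$.

Lemma \ref{thin}, with $s$ fixed, shows that $\mu'(\overline B_s(x))\ge\eps_0s^k$ for all $x\in\spt\mu'$ and $s\le1$. So every point of $\spt\mu_0$ is an atom of mass at least $\eps_0/\omega_k$.

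Next use \eqref{mono} to compare with the ball $B_{1/4}(x_i+s_ix_i')$ for the original sequence $u_i$. This gives $\mu'(B_r)\le\omega_k\vt r^k$ for all $r$, so $\mu_0(\R^2)\le\vt$.

By Step 2, $\mu'$ is not supported in a single plane. Hence $\mu_0$ consists of finitely many atoms, and there are at least two. One of them has mass at most $\vt/2$. Rescaling by a fixed factor about a point of the corresponding plane gives a sequence of type $(\vt/2,\alpha/4n)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{nondeg}]
Choose an integer $m\ge1$ with $2^{-m}\Lambda<\eps_0$, and put $\beta=\kappa(4n)^{-m}/5$. Suppose that the statement fails for $\eta=1/i$. The rescaled counterexamples form a flat sequence with $\eps_i^2=t_i^\kappa$. By Proposition \ref{blow}a, a further rescaling by a fixed factor is of type $(\Lambda/\omega_k,\kappa)$. Applying Lemma \ref{halve} $m$ times gives a sequence of type $(2^{-m}\Lambda/\omega_k,\kappa(4n)^{-m})$. This contradicts Lemma \ref{limits}d.
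\end{proof}

\section{Size of the singular set}\label{secsize}

\subsection{Covering lemmas}
Fix $\sigma\in(0,1)$ and give the ball $B_t(x)$ the weight
\[
\Phi(x,t)=t^{k-1+\sigma}H(x,t)^{1/2}=t^{k-2+\sigma}h(x,t).
\]

\begin{lem}[Covering lemma I]\label{cover1}
There is $\delta=\delta(n,N,\cB,\Lambda,\sigma)>0$ with the following property. Let $u$ be $\delta$-normalized, $B_{3t}(x)\subset\Omega$ and $H=H(x,t)\ge t^{1/2}$. Let $A\subset B_{t/4}(x)$ be a set of points $x'$ with
\[
\theta(x',\delta Ht)\ge\eps_0/2,\qquad\theta(x',2t)-\theta(x',\delta Ht)\le\delta .
\]
Then there are finitely many $x_j\in A$ and $t_j\in[\delta Ht,t/2]$ such that
\[
A\subset\bigcup_jB_{t_j/4}(x_j),\qquad\sum_j\Phi(x_j,t_j)\le\Phi(x,t).
\]
\end{lem}

\begin{proof}
Suppose that the lemma fails for $\delta=1/i$, and rescale $B_t(x)$ to $B_1$. We may assume that $H_i=H_i(0,1)$ converges, and that $\overline A_i$ converges to a compact set $A_\infty\subset\overline B_{1/4}$. By \eqref{mono}, $A_\infty\subset\spt\mu$, and $s^{-k}\mu(B_s(x))$ is constant for almost all $s<2$ when $x\in A_\infty$.

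\emph{Case 1: $\lim H_i>0$.} By Lemma \ref{limits}b, $S(\cdot-x)=0$ on $B_{7/4}$ for each $x\in A_\infty$. If $A_\infty$ contained $k+1$ affinely independent points, then $S$ would vanish there on a $k$-dimensional subspace. Lemma \ref{limits}c on $B_{3/2}(x)\supset B_{5/4}$ would then give $H_i\to0$.

So $A_\infty$ lies in an affine subspace of dimension $k-1$. For fixed $\rho$ and large $i$, the set $A_i$ is covered by $C\rho^{1-k}$ balls $B_{\rho/4}(x_j)$ with $x_j\in A_i$. Their weights satisfy $\sum\Phi_i(x_j,\rho)\le C\rho^\sigma$. For small $\rho$ this is less than $H_i^{1/2}$, a contradiction.

\emph{Case 2: $H_i\to0$.} We have a flat sequence with $\eps_i=H_i^{1/2}=\Phi_i(0,1)$, and $A_\infty\subset L$. The measures
\[
\nu=\Delta\lambda+\cH^k|_L,\qquad\nu_i=\nu+\eps_i^{-2}|\na_{L_i}u_i|^2dx
\]
have bounded mass on $B_{1/2}$. Take $\gamma=\sigma/4$. Let $R,\eps_*$ be given by Lemma \ref{tilt}, and let $\delta_1$ be given by Lemma \ref{cone} for these values. Let $\rho\le\min\{\eps_*,\delta_1,1/(200R)\}$.

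We claim that each $x\in A_\infty$ has a neighborhood $U$ with the following property. For large $i$, each $x'\in A_i\cap U$ has a radius $r'\in[H_i,R\rho]$ such that
\begin{equation}\label{claim}
\Phi_i(x',20r')\le C\rho^{\sigma/2}\eps_i\,\nu_i(B_{r'}(x')),
\end{equation}
where $C$ is independent of $x$ and $\rho$.

\emph{Points with $\lambda(x)=0$.} There is $r\le\rho$ with
\begin{equation}\label{good}
h_\infty(x,21r)<r^{2-k-\sigma/2}\,\nu(B_{r/2}(x)).
\end{equation}
Suppose not, and suppose that $h_\infty(x,s)=O(s^\alpha)$ as $s\to0$. This is true for $\alpha=0$ by Proposition \ref{blow}c. Then $\nu(B_s(x))=O(s^{k-2+\alpha+\sigma/2})$. Since $\lambda$ is nonnegative and subharmonic with $\lambda(x)=0$, Jensen's formula gives
\[
\sup_{L\cap B_{s/2}(x)}\lambda\le C\int_0^sr^{1-k}\,\Delta\lambda(B_r(x))\,dr=O(s^{\alpha+\sigma/2}).
\]
By Proposition \ref{blow}c we may replace $\alpha$ by $\min\{\alpha+\sigma/2,\,2-\sigma/4\}$. After finitely many steps $\alpha=2-\sigma/4$. Then $\nu(B_s(x))=O(s^{k+\sigma/4})$, which contradicts $\nu\ge\cH^k|_L$.

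So \eqref{good} holds. It gives \eqref{claim} with $U=B_{r/2}(x)$ and $r'=r$.

\emph{Points with $\lambda(x)>0$.} Take $U$ and $r=r(x',i)$ from Lemma \ref{peak}, and put $r'=Rr$. We have $\min\{\eps_*,\delta_1\}\,r\ge H_i$ and $H_i(x',r)\ge H_i\ge(rt_i)^{1/2}$. By \eqref{mono} and the hypotheses on $A_i$, Lemma \ref{tilt} applies when $H_i(x',r)\le\eps_*$. Otherwise Lemma \ref{cone} gives $D_i(x',r')>\delta_1$. In both cases $D_i(x',r')\ge cH_i(x',r)$. Hence
\[
\eps_i^2\,\nu_i(B_{r'}(x'))\ge c\,r^{k-2}h_i(x',r)^2\ge c\,\eps_i\,r^{k-2+\gamma}h_i(x',r).
\]
Since $r$ is a peak scale, $\Phi_i(x',20r')\le Cr^{k-2+\sigma}h_i(x',r)$. These two estimates give \eqref{claim}.

\emph{Conclusion.} Finitely many of the sets $U$ cover $A_\infty$, and hence cover $A_i$ for large $i$. The Vitali lemma selects finitely many disjoint balls $B_{r_j'}(x_j)$, with $x_j\in A_i$, such that the balls $B_{5r_j'}(x_j)$ cover $A_i$. With $t_j=20r_j'$, \eqref{claim} gives $\sum\Phi_i(x_j,t_j)\le C\rho^{\sigma/2}\eps_i$. For small $\rho$ this is a contradiction.
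\end{proof}

It is important that $\delta$ does not depend on the exponent $\kappa$ in the next lemma.

\begin{lem}[Covering lemma II]\label{cover2}
Let $\delta$ be as in Lemma \ref{cover1}. For each $\kappa\in(0,1/2]$ there are $\beta,\eta>0$ with the following property. Let $u$ be $\eta$-normalized and suppose that \eqref{Pb} holds. Let $B_{3t}(x)\subset\Omega$ and $0<\tau\le2t$. Let $A\subset B_{t/4}(x)$ contain $x$, and suppose that
\[
\theta(x',\tau)\ge3\eps_0/4,\qquad\theta(x',2t)-\theta(x',\tau)\le\delta/2\qquad\text{for all }x'\in A .
\]
Then $A$ is covered by $C(\sigma)\,(t/\tau)^{n-3+\sigma}\,\tau^{-(n+1)\kappa}$ balls of radius $\tau$.
\end{lem}

\begin{proof}
We may assume that $t\ge2\tau$. Take $\beta$ from Proposition \ref{nondeg}, and take $\eta$ small. By \eqref{mono}, for $x'\in A$ and $\tau\le s\le s'\le2t$,
\[
\theta(x',s)\ge\eps_0/2,\qquad\theta(x',s')-\theta(x',s)\le\delta .
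\]
Proposition \ref{nondeg} then gives $H(x',s)\ge s^\kappa\ge s^{1/2}$ for $2\tau\le s\le t$.

Start with the pair $(x,t)$. Whenever a pair $(x',s)$ has $\delta H(x',s)s\ge2\tau$, replace it by the pairs that Lemma \ref{cover1} gives for $A\cap B_{s/4}(x')$. The radii are at least halved and remain at least $2\tau$, so the process ends.

The final balls cover $A$ and have total weight at most $\Phi(x,t)\le Ct^{k-1+\sigma}$. Each of them has weight at least $\tau^{k-1+\sigma+\kappa}$. Each has radius at most $2\delta^{-1}\tau^{1-\kappa}$, so it is covered by $C\tau^{-n\kappa}$ balls of radius $\tau$. Since $k-1=n-3$, the lemma follows.
\end{proof}

\subsection{Proof of Theorems \ref{main} and \ref{quant}}
It suffices to prove Theorem \ref{quant}. The dimension bound in Theorem \ref{main} then follows by letting $q\to3$, and it holds on all of $B_3$ by rescaling.

\subsubsection*{Choice of constants}
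Choose $\sigma$ with $3\sigma<3-q$, and let $\delta$ be given by Lemma \ref{cover1}. Put
\[
m=\lceil2\Lambda/\delta\rceil+1,\qquad\kappa=\frac{\sigma}{m(n+1)} .
\]
Let $\beta$ and $\eta$ be given by Lemma \ref{cover2}. Decrease $\eta$ so that the factor in \eqref{mono} is at most $4/3$. None of these numbers depends on $F$.

Given $F$, choose $r_0$ so small that \eqref{Pb} holds and $u$ is $\eta$-normalized around every point of $\overline B_1$. By a finite covering, it is enough to prove \eqref{mainest} on $B_{r_0/2}$ for such a normalized map. From now on constants may depend on $r_0$ and $q$.

\subsubsection*{Proof of the Minkowski estimate}
Put $t_j=2^{-j}r_0/8$ and
\[
Z_J=\{x\in B_{r_0/2}:\ \theta(x,t_J)>\eps_0\}.
\]
For $x\in Z_J$ and $j\le J$ we have $\theta(x,t_j)\ge3\eps_0/4$.

To each $x\in Z_J$ we associate a partition of $\{0,\dots,J\}$ into intervals. The first interval starts at $0$. If one starts at $j$, the next starts at the first $j'>j$ with $\theta(x,t_j)-\theta(x,t_{j'})>\delta/2$. There are at most $m$ intervals, and hence at most $(J+1)^m$ partitions.

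Let $Z\subset Z_J$ be the set of points with a given partition, and let $\{j,\dots,l\}$ be one of its intervals. The part of $Z$ in a ball of radius $t_j$ is covered by $C$ balls $B_{t_j/8}(x)$ with $x\in Z$. Apply Lemma \ref{cover2} to each of them, with $t=t_j/2$ and $\tau=t_l$. It shows that this part of $Z$ is covered by
\[
C\,(t_j/t_l)^{n-3+\sigma}\,t_J^{-(n+1)\kappa}
\]
balls of radius $t_{l+1}$. We multiply over the intervals and sum over the partitions. It follows that $Z_J$ is covered by
\begin{equation}\label{count}
C(J+1)^m\,t_J^{-(n-3+2\sigma)}\le C\,t_J^{-(n-3+3\sigma)}
\end{equation}
balls of radius $t_J$. By Theorem \ref{ereg}, $\cS(u)\cap B_{r_0/2}\subset Z_J$ for all $J$. Since $3-3\sigma>q$, this proves the second estimate in \eqref{mainest}.

\subsubsection*{Proof of the gradient estimate}
Put $Z_{-1}=B_{r_0/2}$. At Lebesgue points of $e$ we have $\theta(x,t)\to0$ as $t\to0$. So the sets $Z_{J-1}\setminus Z_J$, $J\ge0$, cover almost all of $B_{r_0/2}$.

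For $x\in Z_{J-1}\setminus Z_J$, Theorem \ref{ereg} gives $\int_{B_{t_J/4}(x)}|\na u|^q\le Ct_J^{n-q}$. By \eqref{count}, the set $Z_{J-1}\setminus Z_J$ is covered by $Ct_J^{-(n-3+3\sigma)}$ such balls. Therefore
\[
\int_{B_{r_0/2}}|\na u|^q\le C\sum_{J\ge0}t_J^{3-3\sigma-q}\le C .
\]
This completes the proof. \qed

\subsection{Proof of Corollary \ref{compact}}
Let $u_j$ be stationary with $E(u_j)\le\Lambda$. By Theorem \ref{main} and rescaling, a subsequence converges to a map $u$, almost everywhere and weakly in $W^{1,q}_{\loc}$ for all $q<3$.

Test \eqref{EL} for $u_j$ with $\varphi\,(u_j-u)$, where $\varphi\ge0$ is a cutoff. The right hand side is bounded by $C\int\varphi|\na u_j|^2|u_j-u|$, which tends to $0$ by H\"older's inequality. Hence
\[
\int\varphi\,\big\langle F'(|du_j|_g^2)\,du_j-F'(|du|_g^2)\,du,\ du_j-du\big\rangle_g\,d\!\vol_g\to0 .
\]
By strict convexity, $du_j\to du$ almost everywhere along a subsequence. The uniform bounds then give strong convergence in $W^{1,q}_{\loc}$ for every $q<3$. So \eqref{EL}, \eqref{stat} and the bound $E\le\Lambda$ pass to the limit. \qed

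\begin{thebibliography}{CLMS93}

\bibitem[All72]{Al} W. K. Allard, \emph{On the first variation of a varifold}, Ann. of Math. 95 (1972), 417--491.

\bibitem[Bet93]{Be} F. Bethuel, \emph{On the singular set of stationary harmonic maps}, Manuscripta Math. 78 (1993), 417--443.

\bibitem[CN13]{CN} J. Cheeger and A. Naber, \emph{Quantitative stratification and the regularity of harmonic maps and minimal currents}, Comm. Pure Appl. Math. 66 (2013), 965--990.

\bibitem[CLMS93]{CLMS} R. Coifman, P.-L. Lions, Y. Meyer and S. Semmes, \emph{Compensated compactness and Hardy spaces}, J. Math. Pures Appl. 72 (1993), 247--286.

\bibitem[DWW26]{DWW} Z. Dai, H. Wang and W. Wang, \emph{$W^{2,1}$ estimate for stationary harmonic maps}, arXiv:2612.14977.

\bibitem[DLL03]{DLL} W. Ding, J. Li and W. Li, \emph{Nonstationary weak limit of a stationary harmonic map sequence}, Comm. Pure Appl. Math. 56 (2003), 270--277.

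\bibitem[Eva91]{Ev} L. C. Evans, \emph{Partial regularity for stationary harmonic maps into spheres}, Arch. Rational Mech. Anal. 116 (1991), 101--113.

\bibitem[FS72]{FS} C. Fefferman and E. M. Stein, \emph{$H^p$ spaces of several variables}, Acta Math. 129 (1972), 137--193.

\bibitem[JLY26]{JLY} W. Jiang, C. Li and W. Yu, \emph{Prescribed singular sets for stationary harmonic maps}, arXiv:2609.21443.

\bibitem[Li26]{Li} X. Li, \emph{Hessian estimates for stationary harmonic maps}, arXiv:2612.13666.

\bibitem[Lin99]{Lin} F.-H. Lin, \emph{Gradient estimates and blow-up analysis for stationary harmonic maps}, Ann. of Math. 149 (1999), 785--829.

\bibitem[MPS19]{MPS} V. Millot, M. Pegon and A. Schikorra, \emph{Partial regularity for fractional harmonic maps into spheres}, arXiv:1909.11466.

\bibitem[NV17]{NV} A. Naber and D. Valtorta, \emph{Rectifiable-Reifenberg and the regularity of stationary and minimizing harmonic maps}, Ann. of Math. 185 (2017), 131--227.

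\bibitem[NV24]{NV2} A. Naber and D. Valtorta, \emph{Energy identity for stationary harmonic maps}, arXiv:2401.02242.

\bibitem[NVV14]{NVV} A. Naber, D. Valtorta and G. Veronelli, \emph{Quantitative regularity for $p$-harmonic maps}, arXiv:1409.8537.

\bibitem[RS08]{RS} T. Rivi\`ere and M. Struwe, \emph{Partial regularity for harmonic maps and related problems}, Comm. Pure Appl. Math. 61 (2008), 451--463.

\bibitem[Sch10]{Sch} A. Schikorra, \emph{A remark on gauge transformations and the moving frame method}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 27 (2010), 503--515.

\bibitem[SU82]{SU} R. Schoen and K. Uhlenbeck, \emph{A regularity theory for harmonic maps}, J. Differential Geom. 17 (1982), 307--335.

\bibitem[Sin17]{Sin} Z. Sinaei, \emph{Convex functional and the stratification of the singular set of their stationary points}, arXiv:1708.05648.

\end{thebibliography}
\end{document}
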